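# A short proof of the giant vortex to bright soliton transition in rapidly rotating attractive condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correggi, Guo and Luo recently proved that the attractive Gross–Pitaevskii energy in a rapidly rotating anharmonic trap reduces to a magnetic functional on the circle. They also determined the ground states in three coupling regimes. We give a short, self-contained proof of their reduction theorem and of their three other theorems, under the same hypotheses. The reduction rests on an exact dilation identity between the radial fibers and on one Gagliardo–Nirenberg inequality for the excess energy.

## 1. Introduction

### 1.1 Setting

Let $a^*$ be the best constant in $\frac{a^*}{2}\|v\|_4^4\le\|v\|^2\|\nabla v\|^2$ on $\mathbb R^2$. Throughout, $\|\cdot\|$ is the $L^2$ norm, and radial functions are integrated against $r\,dr$. For $0\le a<a^*$ and $u\in\mathscr H=\{u\in H^1(\mathbb R^2):|x|^2u\in L^2\}$, put

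$$
Q(u)=\int_{\mathbb R^2}|(\nabla-i\Omega x^\perp)u|^2+\frac{\Omega^2}{8}(|x|^2-1)^2|u|^2,
\qquad
E_{a,\Omega}=\min_{\|u\|=1}\Big\{Q(u)-\frac a2\|u\|_4^4\Big\}.
$$

If $u=(2\pi)^{-1/2}\sum_m u_m(r)e^{im\theta}$, then $Q(u)=\sum_m q_m(u_m)$, where for $\nu\in\mathbb R$

$$
q_\nu(g)=\int_0^\infty\big(|g'|^2+U_\nu|g|^2\big)\,r\,dr,
\qquad
U_\nu(r)=\Big(\frac\nu r-\Omega r\Big)^2+\frac{\Omega^2}{8}(r^2-1)^2 .
$$

Let $\lambda(\nu)<\lambda_2(\nu)$ be the two lowest eigenvalues of $q_\nu$, and let $\phi_\nu>0$ be its normalized ground state. Let $\tau$ and $n$ minimize $\lambda$ over $\mathbb R$ and over $\mathbb Z$, respectively. Set

$$
E=\lambda(n),\qquad \phi=\phi_\tau,\qquad \alpha=\tau-n,\qquad \sigma=a\sqrt\Omega,\qquad S=1+\sigma^2 .
$$

These quantities depend on $\Omega$, and so may $a$. All limits are taken as $\Omega\to\infty$, and all estimates are for large $\Omega$. Constants $c,C>0$ do not depend on $\Omega$. We also put

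$$
\beta=\frac3{\sqrt2},\qquad \chi_0(t)=\Big(\frac\beta\pi\Big)^{1/4}e^{-\beta t^2/2},\qquad \Gamma=\int_{\mathbb R}\chi_0^4,\qquad \rho=1+\frac t{\sqrt\Omega}.
$$

For $h=(2\pi)^{-1/2}\sum_j h_je^{ij\theta}\in H^1(S^1)$, the circle problem is

$$
K(h)=\|(-i\partial_\theta-\alpha)h\|^2-\alpha^2\|h\|^2=\sum_j(j^2-2\alpha j)|h_j|^2,
$$

$$
\mathcal E(h)=\frac19K(h)-\frac{\Gamma\sigma}2\|h\|_4^4,\qquad e_{\alpha,\sigma}=\inf_{\|h\|=1}\mathcal E(h).
$$

### 1.2 The theorems

From now on, $u$ denotes an arbitrary minimizer for $E_{a,\Omega}$. The main theorem is the following.

**Theorem A (reduction to the circle).** *Let $a\to0$, that is, $\sigma=o(\sqrt\Omega)$. Then*
$$E_{a,\Omega}=E+e_{\alpha,\sigma}+o(S).$$
*For every minimizer $u$ there is $f\in H^1(S^1)$ with $\|f\|=1$ such that*
$$\mathcal E(f)=e_{\alpha,\sigma}+o(S),\qquad \|u-e^{in\theta}\phi(r)f(\theta)\|\le C\sqrt{S/\Omega}\longrightarrow0 .$$

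**Theorem B (giant vortex).** *Let $\alpha\to\alpha_0\in(-\frac12,\frac12)$ and $\sigma\to\sigma_0\in[0,\frac{\pi}{9\Gamma}(1-4\alpha_0^2))$. Then there are phases $\gamma=\gamma_\Omega$ such that, for every $L>0$,*
$$\sup_{|t|\le L,\ \theta\in S^1}\Big|\Omega^{-1/4}e^{-i(\gamma+n\theta)}u(\rho,\theta)-(2\pi)^{-1/2}\chi_0(t)\Big|\longrightarrow0 .$$
*Moreover, $\langle u,-i\partial_\theta u\rangle=n+o(1)=\Omega+O(1)$.*

For $\ell>0$ and $\vartheta\in S^1$, define an isometry of $L^2(\mathbb R^2)$ by

$$
(\mathcal R_{\ell,\vartheta}w)(t,s)=\Omega^{-1/4}\ell^{-1/2}\rho^{1/2}e^{-in(\vartheta+s/\ell)}\,w(\rho,\vartheta+s/\ell)
$$

for $t>-\sqrt\Omega$, $|s|<\pi\ell$, and by zero elsewhere.

**Theorem C (bright soliton).** *Let $a\to0$ and $\sigma\to\infty$. Then $E_{a,\Omega}=E-\frac{3\Gamma^2}{16}\sigma^2+o(\sigma^2)$. There are $\vartheta=\vartheta_\Omega$ and $\gamma=\gamma_\Omega$ such that*
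$$e^{-i\gamma}\mathcal R_{\sigma,\vartheta}u\to\chi_0(t)H(s)\ \text{ in }L^2(\mathbb R^2),\qquad H(s)=\sqrt{\tfrac{9\Gamma}8}\operatorname{sech}\big(\tfrac{9\Gamma}4s\big).$$

Finally, let $\mathscr D$ be the Hilbert space of $v\in L^2(\mathbb R^2)$ with $\partial_tv$, $(-i\partial_s-2t)v$ and $tv$ in $L^2$. Put

$$
\mathfrak q(v)=\|\partial_tv\|^2+\|(-i\partial_s-2t)v\|^2+\tfrac12\|tv\|^2-\beta\|v\|^2,
\qquad
\mathfrak e_a=\inf_{v\in\mathscr D,\ \|v\|=1}\Big\{\mathfrak q(v)-\frac a2\|v\|_4^4\Big\}.
$$

**Theorem D (fixed attraction).** *Fix $a\in(0,a^*)$. Then $E_{a,\Omega}=E+\Omega\,\mathfrak e_a+o(\Omega)$. There are $\vartheta=\vartheta_\Omega$ such that, up to a subsequence, $\mathcal R_{\sqrt\Omega,\vartheta}u$ converges in $L^2(\mathbb R^2)$ to a minimizer for $\mathfrak e_a$.*

In Theorems C and D, the centers $\vartheta_\Omega$ converge along a subsequence because $S^1$ is compact.

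### 1.3 Previous work and what is new

Theorems A–D are Theorems 2.1–2.4 of Correggi, Guo and Luo [1], where $E$ is called $E^{\rm int}_\Omega$. To my knowledge, [1] contains the only previous proof. The giant vortex regime with $\sigma\to0$ was known earlier; see the discussion after Theorem 2.2 in [1]. For repulsive interaction, Rougerie [2] analyzed the same trap by angular Fourier decomposition and the radial spectral gap, and obtained a winding number $\Omega+O(1)$.

The contribution here is a simpler proof. We keep the Fourier decomposition and the gap from [1, 2] and replace the other main steps as follows.

1. **The band function.** In [1], $\lambda''$ is computed by analytic perturbation theory. This requires a second-order spectral sum and weighted estimates at $r=0$. We use the exact identity (5) and the variational principle. No eigenvalue or eigenfunction is differentiated in $\nu$.

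2. **The quartic term.** In [1] this term is treated with two nested frequency windows, uniform $L^4$ comparison of eigenfunctions, separate estimates for each remainder, and a truncation lemma. Here one inequality, Lemma 3, gives the a priori bound and controls the whole remainder in both energy bounds.

3. **The three regimes.** Theorem B needs no spatial cutoff or magnetic resolvent estimate. Theorem C follows by completing a square, without concentration-compactness. In Theorem D, the identity (18) replaces the partitions of unity, localization estimates and subadditivity argument of [1, Section 6].

The proof also sharpens two statements of [1]. It gives the $L^2$ rate in Theorem A, and it gives
$$\tau=\Omega-\sqrt2+o(1)$$
in place of $\tau=\Omega+o(\sqrt\Omega)$. This makes the flux $\alpha$, and hence the threshold in Theorem B, asymptotically explicit.

No result of [1] or [2] is assumed. Theorem A is proved in Sections 2–4.

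### 1.4 Standard tools

We use the min–max principle, Rellich's theorem, and the diamagnetic inequality $|\nabla|w||\le|(\nabla-iA)w|$ for real $A\in L^2_{\rm loc}$; see [3]. Together with the usual Gagliardo–Nirenberg inequalities, the last of these gives

$$
\frac{a^*}2\|w\|_4^4\le\|w\|^2Q(w),\qquad \|w\|_6^3\le C\|w\|\,Q(w)\qquad(w\in\mathscr H). \tag{1}
$$

Minimizers exist by (1) and the direct method, since the trap is confining. On the circle we use

$$
\|h\|_4^4\le C\|h\|^3\|h\|_{H^1}. \tag{2}
$$

Finally, unit vectors of $L^2$ that converge in $L^2_{\rm loc}$ to a unit vector converge in $L^2$.

## 2. The radial problem

For $\nu>0$, the form domain of $q_\nu$ consists of the $g$ with $g,\ g',\ g/r,\ r^2g\in L^2(r\,dr)$. If $\nu\ge\Omega/2$, then $U_\nu\ge\Omega^2/(16r^2)$ for $r\le\frac12$. Hence, for such $\nu$,

$$
\|g/r\|^2\le4\|g\|^2+16\,\Omega^{-2}q_\nu(g), \tag{3}
$$

$$
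\|g\|_\infty^2\le2\|g/r\|\,\|g'\|\le C\big(\Omega^{1/2}\|g\|^2+\Omega^{-1/2}q_\nu(g)\big). \tag{4}
$$

We need the harmonic approximation only for the fiber $\nu=\Omega$. Write $q_\Omega=A_1+A_2+A_3$, where

$$
A_1(g)=\|g'\|^2,\qquad A_2(g)=\Omega^2\|(r-r^{-1})g\|^2,\qquad A_3(g)=\tfrac18\Omega^2\|(r^2-1)g\|^2,
$$

and put $\hat g(t)=\Omega^{-1/4}g(\rho)$.

**Lemma 1.** *We have $\lambda(\Omega)/\Omega\to\beta$ and $\liminf\lambda_2(\Omega)/\Omega\ge3\beta$. If $g=g_\Omega\ge0$, $\|g\|=1$ and $q_\Omega(g)/\Omega\to\beta$, then $\hat g\to\chi_0$ locally uniformly, and*
$$\Omega^{-1}(A_1,A_2,A_3)(g)\to\beta\big(\tfrac12,\tfrac49,\tfrac1{18}\big),\qquad \Omega^{-1/2}\|g\|_4^4\to\Gamma .$$

*Proof.* Changing variables gives $\|g\|^2=\int|\hat g|^2\rho\,dt$ and

$$
\Omega^{-1}(A_1,A_2,A_3)(g)=\int_{-\sqrt\Omega}^\infty\Big(|\hat g'|^2,\ \ t^2(1+\rho^{-1})^2|\hat g|^2,\ \ \tfrac18t^2(1+\rho)^2|\hat g|^2\Big)\rho\,dt .
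$$

The coefficients converge locally uniformly to those of $(\|\chi'\|^2,\,4\|t\chi\|^2,\,\frac12\|t\chi\|^2)$. These three forms add up to the form of $-\partial_t^2+\beta^2t^2$, which has eigenvalues $\beta,3\beta,\dots$ and ground state $\chi_0$. Fixed trial functions $\hat g\in C_c^\infty$ therefore give $\limsup\lambda(\Omega)/\Omega\le\beta$.

Conversely, let $\|g\|=1$ and $q_\Omega(g)=O(\Omega)$. Then $\hat g$ is bounded in $H^1_{\rm loc}$, and the bound on $A_3$ shows that the mass in $|t|>L$ is at most $C/L^2$. So a subsequence converges, locally uniformly and weakly in $H^1_{\rm loc}$, to some $\chi$ with $\|\chi\|=1$. Inner products pass to the limit, and each of the three terms is lower semicontinuous. Thus $\lambda(\Omega)/\Omega\to\beta$.

If $g\ge0$ and $q_\Omega(g)/\Omega\to\beta$, then $\chi=\chi_0$ and none of the three terms can drop in the limit. Their limits follow from $\|\chi_0'\|^2=\beta/2$ and $\|t\chi_0\|^2=\beta/9$. By (4), $\hat g$ is uniformly bounded, so the tail bound gives $\Omega^{-1/2}\|g\|_4^4=\int\hat g^4\rho\,dt\to\Gamma$. Finally, any limit of second eigenfunctions is orthogonal to $\chi_0$, which gives the bound on $\lambda_2$. ∎

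Let $I=\{m\in\mathbb Z:|m-\Omega|\le9\sqrt\Omega\}$.

**Proposition 2.**

(a) *$E=\beta\Omega+o(\Omega)$, $\ \tau=\Omega-\sqrt2+o(1)$, and $|\alpha|\le\frac12+o(1)$.*

(b) *Uniformly for $m=n+j\in I$,*
$$\lambda(m)-E=\tfrac19(j^2-2\alpha j)+o(1)\,j^2,\qquad \lambda_2(m)\ge E+\Omega .$$

(c) *For integers $m\notin I$, $\ \lambda(m)\ge\frac12\sqrt\Omega\,|m-\Omega|\ge2E$.*

(d) *For all $j\in\mathbb Z$, $\ q_{n+j}(\phi)\le E+C(1+j^2)$. Moreover, $\hat\phi\to\chi_0$ locally uniformly and $\|\phi\|_4^4=(\Gamma+o(1))\sqrt\Omega$.*

*Proof.* **The dilation identity.** For $\nu>0$, put $p=\nu/\Omega$ and define $\kappa>0$ by $\kappa^2(3+\kappa)=4p^2$. Then

$$
U_\nu(\sqrt\kappa\,r)=U_\nu(\sqrt\kappa)+\frac{p^2}{\kappa}\,\Omega^2(r-r^{-1})^2+\kappa^2\,\frac{\Omega^2}8(r^2-1)^2 .
$$

Indeed, on both sides the coefficients of $r^{-2},r^2,r^4$ are $\Omega^2$ times $p^2/\kappa,\ 3\kappa/4,\ \kappa^2/8$, and the two sides agree at $r=1$. In particular $U_*(\nu):=\inf_rU_\nu(r)$ equals $U_\nu(\sqrt\kappa)$. With the unitary dilation $\tilde g(r)=\sqrt\kappa\,g(\sqrt\kappa\,r)$, we obtain

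$$
\boxed{\ q_\nu(g)=U_*(\nu)\|g\|^2+\sum_{i=1}^3c_iA_i(\tilde g),\qquad (c_1,c_2,c_3)=\Big(\frac1\kappa,\ \frac{p^2}\kappa,\ \kappa^2\Big).\ } \tag{5}
$$

**Fibers near $\Omega$.** Let $\nu=\Omega+k$ with $|k|\le9\sqrt\Omega$, and put $\varepsilon=k/\Omega$. Then $\kappa=1+\frac89\varepsilon+O(\varepsilon^2)$, so

$$
(c_1-1,\,c_2-1,\,c_3-1)=\big(-\tfrac89,\tfrac{10}9,\tfrac{16}9\big)\varepsilon+O(\varepsilon^2),
$$

$$
U_*(\nu)=\Omega^2\Big[\frac{(p-\kappa)^2}\kappa+\frac{(\kappa-1)^2}8\Big]=\frac{k^2}9\big(1+O(\varepsilon)\big).
$$

Since $A_i\ge0$, identity (5) and the min–max principle give

$$
\lambda_2(\nu)\ge(1-o(1))\lambda_2(\Omega),\qquad q_\Omega(\tilde\phi_\nu)\le(1+o(1))\lambda(\Omega). \tag{6}
$$

Thus Lemma 1 applies to $\tilde\phi_\nu$ along any sequence of such $\nu$. Its conclusions therefore hold uniformly in $\nu$. Now $\tilde\phi_\nu$ minimizes $\sum c_iA_i$ and $\phi_\Omega$ minimizes $\sum A_i$. Using each as a trial function for the other problem gives

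$$
\sum_i(c_i-1)A_i(\tilde\phi_\nu)\ \le\ \lambda(\nu)-U_*(\nu)-\lambda(\Omega)\ \le\ \sum_i(c_i-1)A_i(\phi_\Omega).
$$

By Lemma 1, both outer terms equal $k\beta\big(-\frac49+\frac{40}{81}+\frac8{81}+o(1)\big)=k\big(\frac{2\sqrt2}9+o(1)\big)$. With $\nu_0=\Omega-\sqrt2$, this gives, uniformly,

$$
\lambda(\nu)=\lambda(\Omega)-\tfrac29+\tfrac19(\nu-\nu_0)^2+o(1)\big(1+(\nu-\nu_0)^2\big). \tag{7}
$$

**Distant fibers.** In the variable $y=r^2>0$, the potential $(\nu-\Omega y)^2/y+\Omega^2(y-1)^2/8$ is jointly convex in $(\nu,y)$. Hence $U_*$ is convex on $\mathbb R$. Since $U_*(\Omega)=0$ and $U_*(\Omega\pm9\sqrt\Omega)=(9+o(1))\Omega$, we get

$$
\lambda(\nu)\ge U_*(\nu)\ge\tfrac12\sqrt\Omega\,|\nu-\Omega|\ge\tfrac92\Omega\qquad\text{for }|\nu-\Omega|\ge9\sqrt\Omega. \tag{8}
$$

**Proof of (a)–(c).** By (8) and Lemma 1, both $\tau$ and $n$ lie in the range of (7). Comparing $\tau$ with $\nu_0$ gives $\tau=\nu_0+o(1)$. Comparing $n$ with an integer nearest to $\nu_0$ gives $|n-\nu_0|\le\frac12+o(1)$. This proves (a). Subtracting (7) at $n$ from (7) at $n+j$ gives the expansion in (b), and (6) gives the gap. Since $\frac92>2\beta$, (8) gives (c).

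**Proof of (d).** The function $\nu\mapsto q_\nu(\phi)$ is a quadratic polynomial. It is minimal at $\tau$, because $q_\nu(\phi)\ge\lambda(\nu)\ge\lambda(\tau)=q_\tau(\phi)$. So, by (3),

$$
q_\nu(\phi)=\lambda(\tau)+(\nu-\tau)^2\|\phi/r\|^2\le E+C(\nu-\tau)^2\qquad(\nu\in\mathbb R).
$$

This gives the first claim. Taking $\nu=\Omega$ shows that Lemma 1 applies to $\phi$. ∎

## 3. A Gagliardo–Nirenberg inequality for the excess energy

For $w\in\mathscr H$, define

$$
X(w)=Q(w)-E\|w\|^2=\sum_mX_m,\qquad X_m=q_m(w_m)-E\|w_m\|^2\ge0,\qquad Y(w)=X(w)+\|w\|^2 .
$$

Then $Y^{1/2}$ is a norm. Proposition 2(b) and (c) give

$$
\sum_{n+j\in I}(1+j^2)\|w_{n+j}\|^2\le CY(w),\qquad q_m(w_m)\le2X_m\quad(m\notin I). \tag{9}
$$

Let $w^I$ be the part of $w$ with angular frequencies in $I$.

**Lemma 3.** *For every $w\in\mathscr H$, with $Y=Y(w)$,*

$$
\|w^I\|_\infty^2\le C\big(\sqrt\Omega\,\|w\|\,Y^{1/2}+Y\big), \tag{10}
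$$

$$
\boxed{\ a\|w\|_4^4\le C\big(\sigma\|w\|^3Y^{1/2}+a\|w\|^2Y\big).\ } \tag{11}
$$

*Proof.* Assume $w\ne0$. By (4), for $m\in I$,
$$\|w_m\|_\infty\le C\Omega^{1/4}\|w_m\|+C\Omega^{-1/4}X_m^{1/2}.$$
Since $I$ has $O(\sqrt\Omega)$ elements, the second terms sum to at most $CY^{1/2}$. For the first terms we argue as in the classical proof of Carlson's inequality. Put $R=Y^{1/2}/\|w\|\ge1$. By Cauchy–Schwarz and (9),

$$
\Big(\sum_{m\in I}\|w_m\|\Big)^2\le\sum_{j\in\mathbb Z}\frac1{R^2+j^2}\ \sum_{n+j\in I}(R^2+j^2)\|w_{n+j}\|^2\le\frac{CY}R=C\|w\|Y^{1/2}.
$$

This proves (10). Next, $\|w^I\|_4^4\le\|w\|^2\|w^I\|_\infty^2$, while (1) and (9) give $\|w-w^I\|_4^4\le C\|w\|^2X(w)$. Combining these bounds and multiplying by $a$ gives (11). ∎

## 4. Proof of Theorem A

We lift $h\in H^1(S^1)$ to $\mathscr H$ in two ways:

$$
Th=e^{in\theta}\phi(r)h(\theta),\qquad Jh=\frac1{\sqrt{2\pi}}\sum_{n+j\in I}h_j\,\phi_{n+j}(r)\,e^{i(n+j)\theta}.
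$$

The map $T$ preserves the $L^2$ norm. Let $\Pi h$ be the part of $h$ with $n+j\in I$. Then

$$
Y(Th)\le C\|h\|_{H^1}^2,\qquad X(Jh)=\tfrac19K(\Pi h)+o(1)\|h\|_{H^1}^2,\qquad \|Jh-Th\|^2\le\frac C\Omega\|h\|_{H^1}^2 . \tag{12}
$$

The first two statements follow from Proposition 2(d) and (b). For the third, let $m=n+j\in I$. The same two parts of the proposition, together with $0\le\langle\phi,\phi_m\rangle\le1$, give

$$
\tfrac\Omega2\|\phi-\phi_m\|^2\le\Omega\big(1-\langle\phi,\phi_m\rangle^2\big)\le q_m(\phi)-E\le C(1+j^2).
$$

For $n+j\notin I$ we use $1\le j^2/\Omega$. Parseval's identity then proves the third statement.

**Lemma 4.** *Suppose $\|h\|=1$, $\ Y(w)+\|h\|_{H^1}^2=O(S)$ and $\|w-Th\|\to0$. Then*
$$a\|w\|_4^4=\Gamma\sigma\|h\|_4^4+o(S),$$
*and both sides are $O(S)$.*

*Proof.* By Proposition 2(d) and (2), $a\|Th\|_4^4=(\Gamma+o(1))\sigma\|h\|_4^4=O(S)$. By (12), $Y(w-Th)=O(S)$. Hence (11) gives $a\|w-Th\|_4^4=o(S)$. The triangle inequality in $L^4$ finishes the proof. ∎

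Now assume $a\to0$, so that $S/\Omega\to0$.

**Upper bound.** The constant $h_*=(2\pi)^{-1/2}$ has $\mathcal E(h_*)\le0$. If $\|h\|=1$ and $\mathcal E(h)\le0$, then (2) gives

$$
\|h\|_{H^1}^2\le C(1+K(h))\le C\big(1+\sigma\|h\|_{H^1}\big),
$$

so $\|h\|_{H^1}^2\le CS$. In particular $e_{\alpha,\sigma}$ is attained, say at $h$. Put $w=Jh$. The frequencies removed by $\Pi$ have $j^2-2\alpha j\ge0$, so (12) yields

$$
X(w)\le\tfrac19K(h)+o(S),\qquad \|w-Th\|\to0,\qquad \|w\|\to1 .
$$

Lemma 4 applies. Both $X(w)$ and $a\|w\|_4^4$ are $O(S)$, so normalizing $w$ changes them by $o(S)$. Hence

$$
E_{a,\Omega}-E\le e_{\alpha,\sigma}+o(S). \tag{13}
$$

**Lower bound.** Testing with a ground state of $Q$ gives $E_{a,\Omega}\le E$. So, by (11), a minimizer $u$ satisfies

$$
Y(u)\le1+\tfrac a2\|u\|_4^4\le1+C\sigma Y(u)^{1/2}+CaY(u).
$$

Since $a\to0$, it follows that $Y(u)\le CS$.

Define $h$ by $h_j=\langle\phi_{n+j},u_{n+j}\rangle$ for $n+j\in I$, and $h_j=0$ otherwise. Then $\Pi h=h$, and $\|h\|_{H^1}^2\le CS$ by (9). The gaps in Proposition 2(b) and (c) give

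$$
X(u)\ge X(Jh)+\Omega\|u-Jh\|^2 .
$$

With (12), this shows $\|u-Th\|\le C\sqrt{S/\Omega}$, and therefore $|1-\|h\||\le C\sqrt{S/\Omega}$. Put $f=h/\|h\|$. By (12) and Lemma 4,

$$
\|u-Tf\|\le C\sqrt{S/\Omega},\qquad X(u)\ge\tfrac19K(f)-o(S),\qquad a\|u\|_4^4=\Gamma\sigma\|f\|_4^4+o(S).
$$

Consequently

$$
E_{a,\Omega}-E=X(u)-\tfrac a2\|u\|_4^4\ \ge\ \mathcal E(f)-o(S)\ \ge\ e_{\alpha,\sigma}-o(S).
$$

By (13), both inequalities are equalities up to $o(S)$. This proves Theorem A. ∎

We record one more consequence of these equalities:

$$
X(u)=\tfrac19K(f)+o(S). \tag{14}
$$

We will also use the Euler–Lagrange equation, which holds for every $a<a^*$. Writing $X(\cdot,\cdot)$ for the sesquilinear form of $X$, it reads

$$
X(\psi,u)=\langle\psi,\ \mu u+a|u|^2u\rangle\quad(\psi\in\mathscr H),\qquad \mu=E_{a,\Omega}-E-\tfrac a2\|u\|_4^4 . \tag{15}
$$

## 5. Proof of Theorem B

The next inequality is Lemma 5.1 of [1], which builds on ideas from [4]. We give a condensed form of its proof.

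**Lemma 5.** *If $|\alpha|<\frac12$, $\|h\|=1$ and $D=\|h\|_4^4-\frac1{2\pi}$, then $K(h)\ge\frac\pi2(1-4\alpha^2)D$.*

*Proof.* Put $G=\|\,|h|'\|^2$. Let $M$ be the periodic, mean-zero primitive of $|h|^2-\frac1{2\pi}$. Then

$$
D=\int (M')^2=-2\int M|h|\,|h|',\qquad \int M^2|h|^2=\frac1{2\pi}\int M^2\le\frac D{2\pi},
$$

where the last step is Wirtinger's inequality. Cauchy–Schwarz gives $D\le\frac2\pi G$.

It remains to prove $K(h)\ge(1-4\alpha^2)G$. Put $B=K(h)+\alpha^2-G$, which is nonnegative by the diamagnetic inequality. The claim is that $B\ge\alpha^2(1-4G)$, so we may assume $\alpha\ne0$. An antiperiodic function $z$ on an interval of length $2\pi$ satisfies $\|z'\|^2\ge\frac14\|z\|^2$.

If $h$ has a zero, apply this to $|h|$ on a period starting at that zero. We get $G\ge\frac14$, which suffices.

Otherwise, write $e^{-i\alpha\theta}h=|h|e^{i\varphi}$. Then $B=\int|h|^2(\varphi')^2$, and $\varphi(2\pi)-\varphi(0)=2\pi d$ with $d\in\mathbb Z-\alpha$, so $|d|\ge|\alpha|$. The function $z=|h|e^{i\varphi/(2d)}$ is antiperiodic. Hence $\frac14\le G+B/(4\alpha^2)$, as required. ∎

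Now assume the hypotheses of Theorem B, so that $S=O(1)$. Let $f$ be the function constructed in Section 4. By Lemma 5,

$$
o(1)\ge\mathcal E(f)-\mathcal E(h_*)\ge\Big(\frac19-\frac{\Gamma\sigma}{\pi(1-4\alpha^2)}\Big)K(f),\qquad K(f)\ge(1-2|\alpha|)\|f'\|^2 .
$$

Both coefficients have positive limits. Hence $K(f)\to0$, and $\|f-e^{i\gamma}h_*\|\to0$ for suitable phases $\gamma$. By (14), $X(u)\to0$.

**Angular momentum.** Since $|\alpha_0|<\frac12$, Proposition 2(b) and (c) give $\lambda(m)-E\ge c|m-n|$ for all $m\in\mathbb Z$. Therefore

$$
|\langle u,-i\partial_\theta u\rangle-n|\le\sum_m|m-n|\,\|u_m\|^2\le CX(u)\to0 .
$$

Also $n=\Omega+O(1)$ by Proposition 2(a).

**Uniform convergence.** Put $w=u-e^{i\gamma}Th_*$. Then $\|w\|\to0$ and $Y(w)=O(1)$, so (10) gives $\|w^I\|_\infty=o(\Omega^{1/4})$. It remains to estimate $w-w^I=u-u^I$.

Let $Z=\mu u+a|u|^2u$. Since $\mu=O(1)$, (1) gives $\|Z\|\le C+CaQ(u)\le C\sqrt\Omega$. For $m\notin I$, test (15) with the $m$-th mode of $u$ and use (9):

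$$
\lambda(m)\|u_m\|^2\le q_m(u_m)\le2\|Z_m\|\,\|u_m\| .
$$

Thus $\|u_m\|\le2\lambda(m)^{-1}\|Z_m\|$ and $\|u_m'\|\le2\lambda(m)^{-1/2}\|Z_m\|$. It follows that

$$
r|u_m(r)|^2\le2\|u_m\|\,\|u_m'\|\le8\lambda(m)^{-3/2}\|Z_m\|^2 .
$$

By Cauchy–Schwarz and Proposition 2(c),

$$
r\,|u-u^I|^2\le C\|Z\|^2\sum_{m\notin I}\lambda(m)^{-3/2}\le C\,\Omega\cdot\Omega^{-3/4}\sum_{m\notin I}|m-\Omega|^{-3/2}\le C .
$$

So $u=e^{i(\gamma+n\theta)}(2\pi)^{-1/2}\phi(r)+o(\Omega^{1/4})$ uniformly on $r\ge\frac12$. Since $\hat\phi\to\chi_0$ locally uniformly, Theorem B follows. ∎

**Remark.** As observed in [1], the threshold is sharp for the circle problem. Let $|\alpha|<\frac12$, and let $h$ be the normalization of $1+\varepsilon(\cos\theta+2i\alpha\sin\theta)$. As $\varepsilon\to0$,
$$K(h)=\tfrac12(1-4\alpha^2)\varepsilon^2+o(\varepsilon^2),\qquad D=\varepsilon^2/\pi+o(\varepsilon^2).$$
Hence $e_{\alpha,\sigma}<\mathcal E(h_*)$ when $\sigma>\frac\pi{9\Gamma}(1-4\alpha^2)$. Since $K\ge0$, no minimizer then has constant modulus.

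## 6. Proof of Theorem C

We complete a square, in the style of Bogomolny, using the cumulative mass. The cumulative mass is a familiar tool for sharp one-dimensional inequalities; see for example [5].

Put $b=9\Gamma/2$ and $M_*(s)=\frac12\tanh(bs/2)$. Then

$$
M_*'=H^2=b\big(\tfrac14-M_*^2\big),\qquad H'+bM_*H=0,\qquad \|H'\|^2=\frac{b^2}{12},\qquad \|H\|_4^4=\frac b6 .
$$

The normalized restriction of $H(\sigma\theta)$ to $[-\pi,\pi]$ is a real, periodic trial function. It gives $\limsup 9e_{\alpha,\sigma}/\sigma^2\le-b^2/12$.

Let $f$ be as in Theorem A. Cut the circle at a point where $|f|^2\le\frac1{2\pi}$, and let $\vartheta$ divide the resulting interval into two parts of mass $\frac12$. On the corresponding rescaled interval $[s_-,s_+]$, set

$$
v(s)=\sigma^{-1/2}e^{-i\alpha s/\sigma}f(\vartheta+s/\sigma),\qquad M(s)=\int_0^s|v|^2,\qquad \eta=v'+bMv .
$$

Then $M(s_\pm)=\pm\frac12$ and $\delta:=|v(s_\pm)|^2\le1/(2\pi\sigma)$. We have

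$$
\int M^2|v|^2=\frac1{12},\qquad \int M\,(|v|^2)'=\delta-\int|v|^4 .
$$

Expanding $\|\eta\|^2$ therefore gives

$$
\frac{9\mathcal E(f)+\alpha^2}{\sigma^2}=\|v'\|^2-b\|v\|_4^4=\|\eta\|^2-\frac{b^2}{12}-b\delta .
$$

Since $\mathcal E(f)=e_{\alpha,\sigma}+o(\sigma^2)$, the upper bound forces $\|\eta\|\to0$ and $e_{\alpha,\sigma}/\sigma^2\to-b^2/108=-3\Gamma^2/16$. Theorem A now gives the energy expansion.

Next, $(|v|^2+bM^2)'=2\operatorname{Re}(\bar v\eta)$ tends to zero in $L^1$. Integrating from $s_-$, we find

$$
M'=|v|^2=b\big(\tfrac14-M^2\big)+o(1)\quad\text{uniformly on }[s_-,s_+],\qquad M(0)=0 .
$$

By Gronwall's lemma, $M-M_*\to0$ uniformly on $[s_-,s_+]\cap[-L,L]$ for each $L$. Since $|M(s_\pm)|=\frac12$ and $|M_*|<\frac12$, this forces $s_\pm\to\pm\infty$. It also follows that $|v(0)|\to\sqrt b/2=H(0)$.

Put $\gamma=\arg v(0)$. Solving the linear equation $v'+bMv=\eta$ from $s=0$ shows that $e^{-i\gamma}v\to H$ locally uniformly. Hence, locally uniformly on $\mathbb R^2$,

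$$
e^{-i\gamma}\mathcal R_{\sigma,\vartheta}Tf=\rho^{1/2}\hat\phi(t)\,e^{i\alpha s/\sigma}e^{-i\gamma}v(s)\longrightarrow\chi_0(t)H(s).
$$

The left side and the limit are unit vectors, so the convergence holds in $L^2$. Since $\|u-Tf\|\to0$ and $\mathcal R_{\sigma,\vartheta}$ is an isometry, Theorem C follows. ∎

## 7. Proof of Theorem D

We find a nonzero weak limit by the standard tiling argument [6]. We then use the equation satisfied by the limit to show that it is a minimizer, a strategy familiar from [7].

For $w\in\mathscr H$ and $W=\mathcal R_{\sqrt\Omega,\vartheta}w$, a change of variables gives $\Omega^{-1}\|w\|_4^4=\int\rho^{-1}|W|^4$ and

$$
\frac{Q(w)}\Omega=\int\Big|\partial_tW-\frac W{2\rho\sqrt\Omega}\Big|^2+\frac1{\rho^2}\Big|\Big(-i\partial_s+\frac{n-\Omega\rho^2}{\sqrt\Omega}\Big)W\Big|^2+\frac{t^2(1+\rho)^2}8|W|^2 . \tag{16}
$$

The integrals are over $t>-\sqrt\Omega$, $|s|<\pi\sqrt\Omega$. By Proposition 2(a), $E/\Omega\to\beta$, and the coefficients in (16) converge locally uniformly to those of $\mathfrak q+\beta\|\cdot\|^2$.

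The space $\mathscr D$ embeds continuously in $L^4$, by the argument for (1). Cutting off and mollifying shows that $C_c^\infty$ is dense in $\mathscr D$.

**Upper bound.** Fixed normalized trial functions $W\in C_c^\infty$ give

$$
\limsup\ (E_{a,\Omega}-E)/\Omega\le\mathfrak e_a<0. \tag{17}
$$

For the strict inequality, note that $\ell^{-1/2}\chi_0(t)\chi_0(s/\ell)$ has energy $\beta/(2\ell^2)-a\Gamma^2/(2\ell)$, which is negative for large $\ell$.

**A nonzero limit.** By (1), $(1-a/a^*)Q(u)\le E_{a,\Omega}\le E$. Thus $Q(u)$ and $\|u\|_4^4$ are $O(\Omega)$. On the other hand, (17) gives $\frac a2\|u\|_4^4\ge E-E_{a,\Omega}\ge c\,\Omega$.

Tile the plane by squares $B$ of side $\Omega^{-1/2}$. The Gagliardo–Nirenberg inequality on each square gives

$$
c\,\Omega\le\|u\|_4^4\le C\sum_B\Big(\int_B|u|^2\Big)\Big(\int_B\big|\nabla|u|\big|^2+\Omega|u|^2\Big)\le C\,\Omega\,\sup_B\int_B|u|^2 .
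$$

So some square carries mass at least $c$. Since $\Omega\int(|x|-1)^2|u|^2\le C$, this square lies within $O(\Omega^{-1/2})$ of the unit circle. Let $\vartheta$ be the polar angle of its center.

Then $W=\mathcal R_{\sqrt\Omega,\vartheta}u$ has mass at least $c$ in a fixed bounded set, and by (16) it is bounded in $H^1_{\rm loc}$. Along a subsequence, $W\to V\ne0$ weakly in $H^1_{\rm loc}$ and strongly in $L^4_{\rm loc}$. We may also assume

$$
(E_{a,\Omega}-E)/\Omega\to e\le\mathfrak e_a,\qquad \|u\|_4^4/\Omega\to N .
$$

Lower semicontinuity gives $V\in\mathscr D$, $\ M:=\|V\|^2\in(0,1]$ and $P:=\|V\|_4^4\in(0,N]$.

**No mass is lost.** Divide (15) by $\Omega$, rescale, and pass to the limit against a fixed $\psi\in C_c^\infty$. We obtain

$$
\mathfrak q(\psi,V)=\big\langle\psi,\ (e-\tfrac a2N)V+a|V|^2V\big\rangle .
$$

By density we may take $\psi=V$, so $\mathfrak q(V)=(e-\frac a2N)M+aP$. Now use $V/\sqrt M$ as a trial function for $\mathfrak e_a$:

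$$
e\ \le\ \mathfrak e_a\ \le\ \frac{\mathfrak q(V)}M-\frac{aP}{2M^2}\ =\ e-\frac a2(N-P)-\frac{aP}2\Big(1-\frac1M\Big)^2 . \tag{18}
$$

Both subtracted terms are nonnegative, so both vanish. Thus $M=1$, $e=\mathfrak e_a$, and $V$ is a minimizer for $\mathfrak e_a$. Since $\|W\|=\|V\|=1$, we have $W\to V$ in $L^2(\mathbb R^2)$.

Every sequence $\Omega\to\infty$ has such a subsequence, so the energy expansion holds without extraction. ∎

## References

[1] M. Correggi, Y. Guo, Y. Luo, *From giant vortex states to bright solitons in rapidly rotating Bose–Einstein condensates with attractive interactions*, arXiv:2611.27928 (2026).

[2] N. Rougerie, *The giant vortex state for a Bose–Einstein condensate in a rotating anharmonic trap: extreme rotation regimes*, J. Math. Pures Appl. 95 (2011); arXiv:0809.1818.

[3] E. H. Lieb, M. Loss, *Analysis*, 2nd ed., American Mathematical Society, 2001.

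[4] J. Dolbeault, M. J. Esteban, A. Laptev, M. Loss, *Magnetic rings*, J. Math. Phys. 59 (2018); arXiv:1801.03810.

[5] R. D. Benguria, M. Loss, *Connection between the Lieb–Thirring conjecture for Schrödinger operators and an isoperimetric problem for ovals on the plane*, Contemp. Math. 362 (2004).

[6] P.-L. Lions, *The concentration-compactness principle in the calculus of variations. The locally compact case, part 2*, Ann. Inst. H. Poincaré Anal. Non Linéaire 1 (1984).

[7] H. Brezis, E. H. Lieb, *Minimum action solutions of some vector field equations*, Comm. Math. Phys. 96 (1984).
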